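\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[margin=22mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmks*}{Remarks}

\def\Z{\mathbb{Z}}
\def\Ball{\mathrm{Ball}}
\def\St{\mathrm{St}}
\newcommand\spn[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Sharp Freiman--Ruzsa Theorems of Higher Degree in $\Z_2^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\subseteq\Z_2^n$ satisfy $|A+A|\le K|A|$. The linear equations that hold on $A$ confine it to a set of size $2^{(2+o(1))K}|A|$, and in general to nothing smaller. What is gained from equations of degree $d$? We answer this sharply at both ends of the range of $d$. For $d=o(\log K)$ the optimal factor is $2^{(1+o(1))t}$, where $t^d=K\,(2d)!/d!$, and Hamming balls of radius $d$ attain it. For $d\ge c\log K$ the optimal factor is $(K+1)^2/4$, up to an additive error of $1/4+o(1)$. This is a polynomial Freiman--Ruzsa theorem for low-degree varieties, with the best exponent and the best constant.

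We also prove tight inequalities for two different sets. In particular, $A$ lies in a variety defined in degree $O(\log 2K)$ with at most $|A+A+A+A|$ points, and this fails with three summands.
\end{abstract}

\section{Introduction}

A central theme of additive combinatorics is that a set with few sums is a large part of an algebraic object. One would like to know how large a part, and which sets are the worst. In this paper we study these questions in $\Z_2^n$, where the algebraic objects are the solution sets of low-degree equations.

We begin with what is known for linear equations. Suppose $|A+A|\le K|A|$. Ruzsa~\cite{ruzsa} proved that the affine span of $A$ has at most $F(K)|A|$ elements, for some function $F$. Green and Tao~\cite{gt} and Konyagin~\cite{konyagin} showed that the best such function is $2^{(2+o(1))K}$, and Even-Zohar~\cite{ez} computed it exactly. His basic extremal example is a Hamming ball of radius $1$. For other groups of bounded exponent, see Even-Zohar and Lovett~\cite{ezl}, and Jing, Kong and Roy~\cite{jkr}, who also report on independent work of Fox and Pham.

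Polynomial bounds require a wider class of containers. Gowers, Green, Manners and Tao~\cite{ggmt} proved Marton's conjecture, that $A$ is covered by $2K^{12}$ cosets of a subgroup of size at most $|A|$. Liao~\cite{liao} lowered the exponent to $9$. These results settle the type of the bound, but they lack the precision of the exponential theory: neither the exponent nor the extremal sets are identified.

We recover this precision for a family of containers that links the two theories. The \emph{degree-$d$ span} of $A$ is
$$\spn Ad=\left\{x\in\Z_2^n \;\middle|\; f(x)=0 \text{ for every polynomial } f \text{ of degree at most } d \text{ that vanishes on } A\right\}.$$
This is the degree-$d$ Zariski closure of Nie and Wang~\cite{nw}. For $d=1$ it is the affine span. Let
$$F_d(K)=\sup\left\{\frac{|\spn Ad|}{|A|}\;\middle|\; n\ge1,\;\; \varnothing\ne A\subseteq\Z_2^n,\;\; |A+A|\le K|A|\right\}.$$
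Thus $F_1=F$, and $F_d(K)$ is non-increasing in $d$. A union of $M$ cosets of one subgroup is defined by equations of degree at most $\log M+1$. Liao's theorem therefore gives $F_d(K)\le 2K^9$ for $d\ge 9\log K+2$. Our first result replaces this by the correct value.

\begin{thm}\label{poly}
There is an absolute constant $c$ such that, for $K\ge1$, $0<\varepsilon\le1$ and $d\ge c\log(2K/\varepsilon)$,
$$F_d(K)\;\le\;\frac{(K+1)^2}{4}+\varepsilon .$$
On the other hand, $F_d(K)\ge (K+1)^2/4-1/4$ for every $d$ and $K$. If $K$ is an odd integer then $F_d(K)\ge (K+1)^2/4$ for every $d$.
\end{thm}

The second result describes the passage from exponential to polynomial growth. It also shows that a degree of order $\log K$ is necessary for any polynomial bound.

\begin{thm}\label{small}
Let $t=\left(K\cdot(2d)!/d!\right)^{1/d}$. As $K^{1/d}\to\infty$, uniformly in $d\geq1$,
$$\log F_d(K)=(1+o(1))\,t ,$$
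and Hamming balls of radius $d$ attain this asymptotic value. Moreover, $\log F_d(K)=\Theta(dK^{1/d})$ in the whole range $1\le d\le\log K$.
\end{thm}

For $d=1$ we have $t=2K$, which is the Green--Tao exponent. For $d=2$ the theorem places $A$ in an intersection of quadrics of size $2^{(1+o(1))\sqrt{12K}}|A|$.

The third result concerns two sets. Here $B$ has small doubling, while $A$ may be far smaller than $B$ and have no additive structure of its own.

\begin{thm}\label{two}
There is an absolute constant $c$ such that the following holds. Let $A,B\subseteq\Z_2^n$ be non-empty, with $|A+B|\le K|B|$ and $|B+B|\le K|B|$. If $0<\varepsilon\le 1$ and $d\ge c\log(2K/\varepsilon)$, then
$$|\spn Ad|\;\le\;(1+\varepsilon)\,\frac{|A+B|\cdot|B+B|}{|B|}
\qquad\text{and}\qquad
|\spn Ad|\;\le\;|A+B+B+B| .$$
The first inequality is asymptotically tight, and no summand can be dropped from the second.
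\end{thm}

The second inequality should be compared with the polynomial Bogolyubov--Ruzsa conjecture. That conjecture asks for a subgroup $H$ of size $|B|/K^{O(1)}$ inside a bounded sum $B+\dots+B$. The set $A+H$ would then be a variety defined in degree $O(\log 2K)$, with at most $|A+B+\dots+B|$ points. The recent bounds towards the conjecture~\cite{fei,hkl,prs} are quasi-polynomial. Theorem~\ref{two} proves this consequence unconditionally, with the least possible number of summands.

We stress that our containers are varieties. We do not prove the Bogolyubov--Ruzsa conjecture, nor do we determine the best exponent for covering by cosets.

\emph{Compressions} are the main tool, as in~\cite{gt,ez}. They do not increase sumsets, but they may shrink the degree-$d$ span. We avoid this by starting with an algebraic step, in which each set is replaced by its family of standard monomials. After that step, all that is needed from the span is that two families agree on their members of size at most $d$. This relation survives shifting. The proofs do not use Marton's conjecture.

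\textbf{Overview:}
Section~\ref{tools} contains the reduction to compressed sets and describes the compressed sets with small doubling. In Section~\ref{freiman} we give the extremal examples, and prove Theorem~\ref{small} and then Theorem~\ref{poly}. Theorem~\ref{two} is proved in Section~\ref{twosect}.

\section{Tools}\label{tools}

Logarithms are to base $2$. We write $jA$ for the sum of $j$ copies of $A$, and $(i,j]$ for $\{i+1,\dots,j\}$, with $[j]=(0,j]$. Vectors in $\Z_2^n$ are identified with their supports, so a subset of $\Z_2^n$ is also a family of subsets of $[n]$.

\subsection{Downsets}

A \emph{downset} is a non-empty family closed under taking subsets. For downsets $D$ and $E$,
$$D+E=\{S\cup T\mid S\in D,\;T\in E\}.$$
This is again a downset, and the unions may be taken disjoint. We write
$$D(i,j]=\{S\in D\mid S\subseteq(i,j]\}=\{S\cap(i,j]\mid S\in D\}.$$
The two descriptions show that for every $0\le m\le n$,
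\begin{equation}\label{product}
|D|\;\le\;|D(0,m]|\cdot|D(m,n]|\;\le\;|2D| .
\end{equation}

We quote two inequalities. The first is Pl\"unnecke's (see~\cite{tv}): if $|2D|\le K|D|$ then $|jD|\le K^j|D|$ for all $j\ge1$. The second is Gilmer's~\cite[Theorem 1]{gilmer}. Let $Z$ and $Z'$ be independent, identically distributed random subsets of $[n]$, with $\Pr[i\in Z]\le0.01$ for every $i$. Then Shannon entropy satisfies
\begin{equation}\label{gilmer}
H(Z\cup Z')\;\ge\;1.26\,H(Z).
\end{equation}

\subsection{Standard Monomials}

For $S\subseteq[n]$ let $x^S=\prod_{i\in S}x_i$ and $\omega(S)=\sum_{i\in S}(2^n+2^{i-1})$. The weight $\omega$ is injective and additive on disjoint unions, and $|S|<|T|$ implies $\omega(S)<\omega(T)$.

Let $A\subseteq\Z_2^n$ be non-empty. We say that $S$ is \emph{standard} for $A$ if, as a function on $A$, the monomial $x^S$ is not a $\Z_2$-linear combination of the monomials $x^{S'}$ with $\omega(S')<\omega(S)$. Denote the family of standard sets by $\St(A)$.

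This is the usual notion from Gr\"obner bases, and parts (1) and (2) below are well known; compare~\cite{nw}. Part (3) is a leading-term argument in the tradition of the polynomial method for sumsets~\cite{ek}.

\begin{lemma}[Properties of standard sets]\label{standard}
Let $A,B\subseteq\Z_2^n$ be non-empty.
\begin{itemize}
\item[(1)] $\St(A)$ is a downset of cardinality $|A|$.
\item[(2)] $\St(A)$ and $\St(\spn Ad)$ have the same members of size at most $d$.
\item[(3)] $\St(A)+\St(B)\subseteq\St(A+B)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The standard monomials form a basis for the functions on $A$, so there are $|A|$ of them. Suppose $S$ is not standard and $i\notin S$. Multiply the relation expressing $x^S$ by $x_i$. Since $\omega(S')<\omega(S)$ implies $\omega(S'\cup\{i\})<\omega(S\cup\{i\})$, the set $S\cup\{i\}$ is not standard either.

(2) If $|S|\le d$, then a relation expressing $x^S$ by lighter monomials has degree at most $d$. It holds on $A$ if and only if it holds on $\spn Ad$.

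(3) Let $S\in\St(A)$ and $T\in\St(B)$ be disjoint. By duality there is a function $u:A\to\Z_2$ such that $\sum_a u(a)a^{S'}$ is $1$ for $S'=S$, and is $0$ whenever $\omega(S')<\omega(S)$. Choose $v:B\to\Z_2$ similarly for $T$. The functional $\Lambda(f)=\sum_{a,b}u(a)v(b)f(a+b)$ depends only on the values of $f$ on $A+B$, and
$$\Lambda(x^U)=\sum_{U_1\subseteq U}\Big(\sum_a u(a)a^{U_1}\Big)\Big(\sum_b v(b)b^{U\setminus U_1}\Big).$$
A non-zero term requires $\omega(U_1)\ge\omega(S)$ and $\omega(U\setminus U_1)\ge\omega(T)$. Hence $\Lambda(x^U)=0$ if $\omega(U)<\omega(S\cup T)$. For $U=S\cup T$ only the term $U_1=S$ survives, and $\Lambda(x^U)=1$. So $S\cup T$ is standard for $A+B$.
\end{proof}

\subsection{Compressions}

For $i<j$, the \emph{shift} $\sigma_{ij}$ acts on a family as follows. Each member that contains $j$ but not $i$ has $j$ replaced by $i$, unless the resulting set is already a member. Shifts preserve cardinality, map downsets to downsets, and act separately on the members of each size~\cite{frankl}. On downsets, $\sigma_{ij}$ coincides with the $\{i,j\}$-compression of~\cite{ez}. The sumset compression lemma (\cite{bl,gt}; see \cite[Lemma 6]{ez}) then states that
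\begin{equation}\label{shift}
\sigma_{ij}D+\sigma_{ij}E\;\subseteq\;\sigma_{ij}(D+E)
\end{equation}
for all downsets $D$ and $E$. We call a downset \emph{compressed} if it is fixed by every shift.

\begin{prop}[Reduction]\label{reduction}
Let $A,B\subseteq\Z_2^n$ be non-empty and let $d\ge1$. There are compressed downsets $A^*$ and $B^*$, equal to each other if $A=B$, with the following properties.
\begin{itemize}
\item[(1)] $|A^*|=|A|$ and $|B^*|=|B|$.
\item[(2)] $|iA^*+jB^*|\le|iA+jB|$ for all $i,j\ge0$.
\item[(3)] If $A^*(m,n]$ has no member of size $d$, then $|\spn Ad|\le2^m\,|A^*(m,n]|$. This applies in particular if $|A^*(m,n]|<2^d$.
\end{itemize}
\end{prop}

\begin{proof}
Start with $\St(A)$, $\St(B)$ and $\St(\spn Ad)$, and apply shifts to all three simultaneously for as long as one of them changes. Each such step decreases the sum of the elements of all their members. The process therefore ends, at compressed downsets $A^*$, $B^*$ and $C^*$. Parts (1) and (2) follow from Lemma~\ref{standard} and~(\ref{shift}).

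By Lemma~\ref{standard}(2), and because shifts act on each size separately, $A^*$ and $C^*$ have the same members of size at most $d$. Under the assumption of (3), the downset $C^*(m,n]$ has no member of size $d$, and hence no larger one. So $C^*(m,n]=A^*(m,n]$, and $|\spn Ad|=|C^*|\le2^m|A^*(m,n]|$. Finally, a downset with a member of size $d$ has at least $2^d$ members.
\end{proof}

Membership in the sumsets of a compressed downset can be certified by counting.

\begin{lemma}[Domination]\label{domination}
Let $D$ be compressed and let $S_1,\dots,S_j\in D$. If $U\subseteq[n]$ satisfies
$$|U\cap(i,n]|\;\le\;\sum_{k=1}^j|S_k\cap(i,n]|\qquad\text{for all } 0\le i<n,$$
then $U\in jD$.
\end{lemma}

\begin{proof}
List the elements of $S_1,\dots,S_j$, with multiplicity, in non-increasing order. By assumption, the $r$-th largest element of $U$ is at most the $r$-th entry of the list. Assign it to the set that supplied this entry. This partitions $U$ into $U_1,\dots,U_j$. If $U_k=\{u_1<\dots<u_q\}$, then $S_k$ has elements $s_1<\dots<s_q$ with $u_r\le s_r$ for all $r$. Starting from $\{s_1,\dots,s_q\}\in D$, replace $s_1$ by $u_1$, then $s_2$ by $u_2$, and so on. Each step stays in $D$, so $U_k\in D$.
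\end{proof}

\subsection{Compressed Sets with Small Doubling}

Green and Tao~\cite{gt} proved the polynomial Freiman--Ruzsa conjecture for downsets. We need a version in which the subgroup comes with a witness: a single member of $D$ that is dense in every final segment of the subgroup's coordinates.

\begin{lemma}[Structure of compressed sets]\label{structure}
There is an absolute positive integer $c_0$ such that the following holds. If $D$ is compressed and $|2D|\le K|D|$, then there are $0\le a\le n$ and $S\in D(0,a]$ with
\begin{itemize}
\item[(1)] $|S\cap(i,a]|\ge(a-i)/3$ for all $0\le i\le a$;
\item[(2)] $[a]\in3D$, and $2^a\le K^3|D|$;
\item[(3)] $|D(a,n]|\le(2K)^{c_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $0\le a_0\le n$ to maximize $|D(0,a_0]|\cdot2^{-0.95a_0}$. Put $P=D(0,a_0]$ and $R=D(a_0,n]$.

(1) Let $\ell\le a_0$. The number of members of $P$ with a prescribed intersection with $(a_0-\ell,a_0]$ is at most
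$$|D(0,a_0-\ell]|\;\le\;2^{-0.95\ell}|P| .$$
The binary entropy of $1/3$ is less than $0.92$, so at most $2^{0.92\ell}$ of these intersections have size below $\ell/3$. Fix an absolute $\ell_0$ with $\sum_{\ell>\ell_0}2^{-0.03\ell}<1$. By the union bound, some $S_0\in P$ has $|S_0\cap(a_0-\ell,a_0]|\ge\ell/3$ for all $\ell_0<\ell\le a_0$.

Let $g(i)=|S_0\cap[i]|-i/3$ for $0\le i\le a_0$. We have shown that $g(i)\le g(a_0)$ for $i<a_0-\ell_0$. So $g$ attains its maximum at some $a\ge a_0-\ell_0$. With $S=S_0\cap[a]$, the inequalities $g(i)\le g(a)$ are exactly (1).

(2) Apply Lemma~\ref{domination} to $U=[a]$ and three copies of $S$. As $3D$ is a downset, $2^a\le|3D|\le K^3|D|$.

(3) Since $|D(a,n]|\le2^{\ell_0}|R|$, it is enough to show $|R|\le K^{O(1)}$. We have $P+jR\subseteq(j+1)D$, and the two summands use disjoint coordinates. By~(\ref{product}) and Pl\"unnecke's inequality,
\begin{equation}\label{R}
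|R|\le K|D|/|P|\qquad\text{and}\qquad|jR|\le K^{j+1}|R| .
\end{equation}
Let $Z$ be uniformly distributed on $R$. Because $D$ is compressed, $\Pr[i\in Z]$ is non-increasing for $i\in(a_0,n]$. So the elements whose probability exceeds $0.01$ form an interval $(a_0,b]$. Put $u=b-a_0$.

Write $Z_1=Z\cap(a_0,b]$ and $Z_2=Z\cap(b,n]$, and let $Z_2'$ be a copy of $Z_2$ independent of $Z$. Then $Z\cup Z_2'\in2R$, and by~(\ref{gilmer}),
$$\log|2R|\;\ge\;H(Z_2\cup Z_2')+H(Z_1\mid Z_2,Z_2')\;\ge\;1.26\,H(Z_2)+H(Z_1\mid Z_2)\;=\;\log|R|+0.26\,H(Z_2).$$
With~(\ref{R}) this gives $H(Z_2)\le12\log K$, and hence $|D(a_0,b]|\ge2^{H(Z_1)}\ge K^{-12}|R|$. Now~(\ref{product}), applied to $R$, yields $|D(b,n]|\le K^{15}$. By the choice of $a_0$,
$$|D|\;\le\;|D(0,b]|\cdot|D(b,n]|\;\le\;2^{0.95u}K^{15}|P| .$$
The first inequality in~(\ref{R}) now shows that $|R|\le2^{0.95u}K^{16}$.

It remains to bound $u$. Since $0.99^{400}<0.02$, the union of $400$ independent copies of $Z$ has expected size at least $0.98u$. The downset $400R$ has a member at least this large, so
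$$2^{0.98u}\;\le\;|400R|\;\le\;K^{401}|R|\;\le\;2^{0.95u}K^{417}.$$
Thus $u=O(\log K)$, and $|R|\le K^{O(1)}$.
\end{proof}

Three copies of $D$ fill the cube on $[a]$. The next lemma says that after giving up logarithmically many coordinates, two copies nearly fill almost every coset on which $D$ has its mass.

\begin{lemma}[Nearly full cosets]\label{full}
There is an absolute constant $c_1$ such that the following holds. Let $D$ be compressed, $|2D|\le K|D|$ and $0<\eta\le1/4$. Then there are $0\le m\le n$ and $I\subseteq D(m,n]$ with
\begin{itemize}
\item[(1)] $[m]\in3D$, and $|D(m,n]|\le(2K/\eta)^{c_1}$;
\item[(2)] $|I|\cdot|D(0,m]|\ge(1-\eta)|D|$;
\item[(3)] for every $T\in I$, at least $(1-\eta)2^m$ sets $U\subseteq[m]$ satisfy $U\cup T\in2D$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $a$ and $S$ from Lemma~\ref{structure}, and put $m=\max(a-\ell,0)$, for a positive integer $\ell$ to be chosen. Call $U\subseteq[m]$ \emph{balanced} if
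$$\frac15\,(m-i)\;\le\;|U\cap(i,m]|\;\le\;\frac8{15}\,(m-i)\qquad\text{for all } 0\le i<m-\ell/2 .$$
Since $1/5<1/2<8/15$, Hoeffding's inequality and a geometric sum show that the proportion $\delta$ of unbalanced subsets of $[m]$ is $O(2^{-\Omega(\ell)})$. Choose $\ell=O(\log(2K/\eta))$ so that $\delta K^3(2K)^{c_0}\le\eta$. Part (1) holds, because $|D(m,n]|\le2^\ell|D(a,n]|$.

Call $X\in D$ \emph{good} if $X\cap[m]$ is balanced, and let $I$ consist of the sets $X\cap(m,n]$ for good $X$. By Lemma~\ref{structure}, the number of members of $D$ that are not good is at most
$$\delta2^m\cdot2^{a-m}\cdot|D(a,n]|\;\le\;\delta K^3(2K)^{c_0}|D|\;\le\;\eta|D| .$$
Each $T\in I$ arises from at most $|D(0,m]|$ members, which gives (2).

For (3), let $T=X\cap(m,n]$ with $X$ good, and let $U$ be balanced. We claim that Lemma~\ref{domination} applies to $U\cup T$ and the two sets $S$ and $X$. For $i\ge m$ the required inequality is clear. For $i<m$ we have $m=a-\ell$, and we need
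$$|U\cap(i,m]|\;\le\;|S\cap(i,a]|+|X\cap(i,m]| .$$
If $m-i\le\ell/2$, the first term on the right is at least $(m-i+\ell)/3\ge m-i$. Otherwise the right-hand side is at least $(\frac13+\frac15)(m-i)=\frac8{15}(m-i)$. Hence $U\cup T\in2D$ for every balanced $U$, and $\delta\le\eta$ completes the proof.
\end{proof}

\section{The Freiman--Ruzsa Theorem in Degree \texorpdfstring{$d$}{d}}\label{freiman}

We first present the two constructions that give the lower bounds on $F_d(K)$. We then prove the matching upper bounds, for small degrees and for logarithmic degrees.

\subsection{The Extremal Examples}

Let $\Ball_k^m\subseteq\Z_2^m$ be the Hamming ball of radius $k$ about the origin. A non-zero multilinear polynomial takes the value $1$ at the support of any inclusion-minimal monomial that occurs in it. Therefore
\begin{equation}\label{ball}
\spn{\Ball_d^m}{d}=\Z_2^m .
\end{equation}

\begin{ex}[A small ball]\label{smallball}
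Let $t$ be as in Theorem~\ref{small}, fix $0<\gamma<1$, and take $A=\Ball_d^m$ with $m=\lfloor(1-\gamma)t\rfloor$. As $K^{1/d}\to\infty$ we have $d/m\to0$, and so
$$\frac{|A+A|}{|A|}\;\le\;(1+o(1))\,\frac{\binom m{2d}}{\binom md}\;\le\;(1+o(1))\,\frac{m^d\,d!}{(2d)!}\;\le\;(1+o(1))(1-\gamma)K .$$
Also $\log|A|=o(m)$. By~(\ref{ball}), $\log F_d(K)\ge(1-\gamma-o(1))\,t$.
\end{ex}

The second example uses a ball of constant density, the $\Z_2^m$ form of Ruzsa's niveau sets~\cite{niveau}. Adding a small ball to it hardly changes its size.

\begin{ex}[A large ball and several small ones]\label{largeball}
Fix $d$, a positive integer $M$, and $0<\alpha<1$, and let $m\to\infty$. Let $L\subseteq\Z_2^m$ be a Hamming ball about the origin of density $\alpha+o(1)$. Every layer of the cube has density $O(m^{-1/2})$, so $L+\Ball_d^m$ also has density $\alpha+o(1)$. For a fixed set $E\subseteq\Z_2^k$ of $M$ points that contains $0$, let
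$$A=\left(L\times\{0\}\right)\;\cup\;\left(\Ball_d^m\times E\right).$$
By~(\ref{ball}), $\spn Ad\supseteq\Z_2^m\times E$. Moreover,
$$|A|=(\alpha+o(1))\,2^m,\qquad|A+A|\le\left(1+(M-1)\alpha+o(1)\right)2^m .$$
So $F_d(K)\ge M/\alpha$ whenever $K>1/\alpha+M-1$. Letting $1/\alpha$ increase to $K+1-M$, we obtain for every integer $1\le M<K$,
\begin{equation}\label{lower}
F_d(K)\;\ge\;M(K+1-M)\;=\;\frac{(K+1)^2}4-\left(M-\frac{K+1}2\right)^2 .
\end{equation}
\end{ex}

\subsection{Asymptotics of \texorpdfstring{$F_d(K)$}{Fd(K)} for Small Degrees}

We use the following count twice.

\begin{lemma}\label{count}
Let $D$ be a downset, and let $J\subseteq[n]$ have at least $k+j$ elements. Suppose that every $j$-subset of $J$ is in $D$, and that every member of $D$ has at most $k$ elements in $J$. Then
$$\frac{|2D|}{|D|}\;\ge\;\frac{\binom{|J|-k}{j}}{\binom{k+j}{j}}\;\ge\;\frac{(|J|-k-j)^j}{(k+1)(k+2)\cdots(k+j)} .$$
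\end{lemma}

\begin{proof}
There are at least $|D|\binom{|J|-k}{j}$ pairs $(X,Y)$ with $X\in D$, $Y\subseteq J\setminus X$ and $|Y|=j$. The union $X\cup Y$ lies in $2D$ and has at most $k+j$ elements in $J$. So each union arises from at most $\binom{k+j}{j}$ pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Put $x=K^{1/d}$. All asymptotic notation refers to $x\to\infty$ and is uniform in $d$. Note that $dx\le t\le2dx$, and so $\log K=d\log x=o(t)$. The lower bound is Example~\ref{smallball}, since $\gamma$ is arbitrary.

Let $|A+A|\le K|A|$. Take $D=A^*$ from Proposition~\ref{reduction}, and $a$ from Lemma~\ref{structure}. Let $b\le n$ be the largest integer such that every $d$-subset of $[b]$ lies in $D$, and put $u=\max(b-a,0)$.

The family $D(b,n]$ has no member of size $d$, since by Lemma~\ref{domination} such a member would force every $d$-subset of $[b+1]$ into $D$. Proposition~\ref{reduction}(3), with $m=a+u$, gives
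$$|\spn Ad|\;\le\;2^{a+u}\,|D(a,n]|\;\le\;2^u\,K^3(2K)^{c_0}\,|A|\;=\;2^{u+o(t)}|A| .$$
It remains to prove $u\le(1+o(1))t$, and we may assume $u\ge t$.

Let $w=\lceil dx/\log x\rceil$. Then $w=o(t)$, so $a+2w+d\le b$ for large $x$, while $w/d=x^{1-o(1)}$. Denote by $k_1$ and $k_2$ the sizes of the largest members of $D(a+w,n]$ and $D(a+2w,n]$ respectively. Thus $d\le k_2\le k_1$. We conclude in three steps.

\begin{enumerate}
\item We show that $k_1<3c_0d$. Otherwise, by Lemma~\ref{domination}, every subset of $(a,a+w]$ of size $3c_0d$ is in $D$. This gives
$$|D(a,n]|\;\ge\;\left(\frac{w}{3c_0d}\right)^{3c_0d}\;=\;x^{(3-o(1))c_0d},$$
contrary to $|D(a,n]|\le(2K)^{c_0}\le x^{2c_0d}$.

\item We show that $k_2\le(1+o(1))d$. By Lemma~\ref{domination}, every $k_2$-subset of $J=(a+w,a+2w]$ is in $D$. Lemma~\ref{count}, with $k=k_1$ and $j=k_2$, yields
$$x^d\;=\;K\;\ge\;\left(\frac{w-6c_0d}{6c_0d}\right)^{k_2}\;=\;x^{(1-o(1))k_2}.$$

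\item Apply Lemma~\ref{count} to $J=(a+2w,b]$, with $k=k_2$ and $j=d$. By the previous step, $k_2+i\le(1+o(1))(d+i)$ for $1\le i\le d$. Hence
$$(u-2w-k_2-d)^d\;\le\;K\prod_{i=1}^d(k_2+i)\;\le\;(1+o(1))^d\,K\,\frac{(2d)!}{d!}\;=\;\left((1+o(1))\,t\right)^d .$$
Since $2w+k_2+d=o(t)$, this is the required bound on $u$.
\end{enumerate}

For the last assertion of the theorem, fix $x_0\ge2$ such that $t/2\le\log F_d(K)\le2t$ whenever $x\ge x_0$. In the remaining range $2\le x<x_0$ we must show $\log F_d(K)=\Theta(d)$. By~(\ref{lower}) with $M=1$, we have $\log F_d(K)\ge\log K\ge d$. By monotonicity in $K$, we have $\log F_d(K)\le\log F_d(x_0^d)\le4dx_0$.
\end{proof}

\subsection{Calculation of \texorpdfstring{$F_d(K)$}{Fd(K)} for Logarithmic Degrees}

In Example~\ref{largeball} the sumset has two parts. One coset is nearly full, and each of the others holds a slightly thickened copy of $L$. We show that every compressed set pays both of these costs.

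\begin{proof}[Proof of Theorem~\ref{poly}]
For $K>1$, let $M$ be the integer nearest to $(K+1)/2$, rounding down in case of a tie. Then $1\le M<K$, and~(\ref{lower}) gives the lower bounds. For $K=1$ they are trivial.

For the upper bound, let $|A+A|\le K|A|$ and take $D=A^*$ from Proposition~\ref{reduction}. Apply Lemma~\ref{full} with $\eta=\varepsilon/(K+1)^2$, and write
$$N=|D(m,n]|,\qquad\alpha=|D(0,m]|/2^m,\qquad\Phi=|\spn Ad|/|A| .$$
If $c$ is large enough, then $N\le(2K/\eta)^{c_1}<2^d$. Proposition~\ref{reduction}(3) and Lemma~\ref{full}(2) give
\begin{equation}\label{NI}
2^mN\;\ge\;\Phi|A|\qquad\text{and}\qquad2^m|I|\;\ge\;(1-\eta)|A|/\alpha .
\end{equation}

Classify the members of $2D$ by their intersection $T$ with $(m,n]$. For every $T\in D(m,n]$ the class of $T$ has at least $\alpha2^m$ members, namely $U\cup T$ for $U\in D(0,m]$. For $T\in I$ it also has at least $(1-\eta)2^m$ members. Therefore
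$$K|A|\;\ge\;|2D|\;\ge\;\alpha\,2^mN+\max(1-\eta-\alpha,\,0)\cdot2^m|I| .$$
Substituting~(\ref{NI}), and then using the inequality of arithmetic and geometric means,
$$K\;\ge\;\alpha\Phi+\frac{(1-\eta)(1-\eta-\alpha)}{\alpha}\;\ge\;\alpha\Phi+\frac{(1-\eta)^2}{\alpha}-1\;\ge\;2(1-\eta)\sqrt\Phi-1 .$$
Since $\eta\le1/4$, we have $(1-\eta)^{-2}\le1+4\eta$. Hence
$$\Phi\;\le\;(1+4\eta)\,\frac{(K+1)^2}4\;=\;\frac{(K+1)^2}4+\varepsilon .$$
\end{proof}

\section{Two Different Sets}\label{twosect}

With two sets, the structure comes from $B$ alone. The sum $A+B$ then limits the number of cosets that the compressed form of $A$ can meet.

\begin{proof}[Proof of Theorem~\ref{two}]
Take $A^*$ and $B^*$ from Proposition~\ref{reduction}, and apply Lemma~\ref{full} to $D=B^*$ with $\eta=\varepsilon/4$. Write $\alpha=|B^*(0,m]|/2^m$ and $N=|A^*(m,n]|$. The families $B^*(0,m]$ and $A^*(m,n]$ use disjoint coordinates, so
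\begin{equation}\label{AB}
\alpha\,2^mN\;\le\;|A^*+B^*|\;\le\;|A+B|\;\le\;K|B| .
\end{equation}
By~(\ref{product}), $|B|\le\alpha2^m|B^*(m,n]|$. Hence $N\le K(2K/\eta)^{c_1}$, which is less than $2^d$ if $c$ is large enough. Proposition~\ref{reduction}(3) now gives $|\spn Ad|\le2^mN$.

By parts (2) and (3) of Lemma~\ref{full},
$$|B+B|\;\ge\;|2B^*|\;\ge\;(1-\eta)\,2^m|I|\;\ge\;(1-\eta)^2\,|B|/\alpha .$$
Together with~(\ref{AB}), this proves the first inequality:
$$|\spn Ad|\;\le\;\frac{|A+B|}{\alpha}\;\le\;\frac{|A+B|\cdot|B+B|}{(1-\eta)^2\,|B|}\;\le\;(1+\varepsilon)\,\frac{|A+B|\cdot|B+B|}{|B|} .$$
For the second, $3B^*$ contains every subset of $[m]$. Consequently
$$|\spn Ad|\;\le\;2^mN\;\le\;|A^*+3B^*|\;\le\;|A+3B| .$$

For tightness we return to the notation of Example~\ref{largeball}, and take $A=\Ball_d^m\times E$ and $B=L\times\{0\}$. For large $m$ the hypotheses hold with a value of $K$ that depends only on $M$ and $\alpha$. We have
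$$|\spn Ad|\ge M2^m,\qquad|A+B|=(\alpha+o(1))\,M2^m,\qquad|B+B|/|B|\le1/\alpha+o(1).$$
So the factor $1+\varepsilon$ cannot be replaced by a constant below $1$, however large $d$ is. If $\alpha<1/2$, then $L$ has radius $m/2-\Omega(\sqrt m)$, and $L+L+\Ball_d^m$ misses the all-ones vector. In this case $|A+B+B|<M2^m\le|\spn Ad|$.
\end{proof}

Taking $A=B$ gives a Freiman--Ruzsa bound that is linear in the growth of $A$.

\begin{cor}\label{four}
If $|A+A|\le K|A|$ and $d\ge c\log2K$, then $|\spn Ad|\le|4A|$. For every $d$ there is a set with $|A+A|\le4|A|$ and $|\spn Ad|>|3A|$.
\end{cor}

\begin{proof}
Only the second statement needs proof. Take Example~\ref{largeball} with $E=\Z_2$ and $\alpha=0.4$. Its degree-$d$ span is the whole group. A sum of three of its elements with last coordinate $1$ involves a point of $\Ball_d^m\times\{1\}$, so for large $m$ it is not the all-ones vector.
\end{proof}

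Taking $\spn Ad$ to be the whole group gives a lower bound for sums with a generating set of degree $d$. Here one may use $K=1/\beta$.

\begin{cor}
Suppose $A,B\subseteq G=\Z_2^n$, with $|B|=\beta|G|>0$. If $0<\varepsilon\le1$ and $\spn Ad=G$ for some $d\ge c\log(2/(\beta\varepsilon))$, then
$$|A+B|\cdot|B+B|\;\ge\;(1-\varepsilon)\,|B|\cdot|G| .$$
\end{cor}

\begin{rmks*}
$ $
\begin{enumerate}
\item When $d$ is a small constant multiple of $\log K$, our results show that $F_d(K)$ is polynomial in $K$, but they do not identify the exponent. Products of Examples~\ref{smallball} and~\ref{largeball} are the natural candidates.
\item For fixed $d\ge2$, Theorem~\ref{small} determines only the asymptotics of $\log F_d(K)$. An exact formula, like that of~\cite{ez} for $d=1$, remains to be found.
\item If $A$ and $B$ are already compressed, the container in Theorems~\ref{poly} and~\ref{two} can be taken to be $A+H$, where $H$ is the cube on $[m]$. This is a union of polynomially many cosets. For general sets the subgroup is lost in the passage to standard monomials. We do not know whether there is always a subgroup $H$ with $|H|\ge|A|/(2K)^{O(1)}$ and $|A+H|\le|4A|$.
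\end{enumerate}
\end{rmks*}

{\small
\begin{thebibliography}{99}
\bibitem{bl} B.~Bollob\'as and I.~Leader. Sums in the grid. \emph{Discrete Math.} 162 (1996).
\bibitem{ek} S.~Eliahou and M.~Kervaire. Sumsets in vector spaces over finite fields. \emph{J. Number Theory} 71 (1998).
\bibitem{ez} C.~Even-Zohar. On sums of generating sets in $\Z_2^n$. \emph{Combin. Probab. Comput.} 21 (2012). arXiv:1108.4902.
\bibitem{ezl} C.~Even-Zohar and S.~Lovett. The Freiman--Ruzsa theorem over finite fields. \emph{J. Combin. Theory Ser. A} 125 (2014).
\bibitem{fei} Y.~Fei. Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma. arXiv:2611.38354.
\bibitem{frankl} P.~Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}. Cambridge University Press.
\bibitem{gilmer} J.~Gilmer. A constant lower bound for the union-closed sets conjecture. arXiv:2211.09055.
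\bibitem{ggmt} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao. On a conjecture of Marton. \emph{Ann. of Math.} 201 (2025).
\bibitem{gt} B.~Green and T.~Tao. Freiman's theorem in finite fields via extremal set theory. \emph{Combin. Probab. Comput.} 18 (2009).
\bibitem{hkl} K.~Hosseini, Z.~Kelley and S.~Lovett. Improvements and barriers on the Bogolyubov--Ruzsa theorem. arXiv:2612.03344.
\bibitem{jkr} Y.~Jing, Z.~Kong and S.~Roy. Projection and fibering in groups of bounded exponent. arXiv:2609.13021.
\bibitem{konyagin} S.~V.~Konyagin. On the Freiman theorem in finite fields. \emph{Math. Notes} 84 (2008).
\bibitem{liao} J.-J.~Liao. Improved exponent for Marton's conjecture in $\mathbb F_2^n$. arXiv:2404.09639.
\bibitem{nw} Z.~Nie and A.~Y.~Wang. Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry. \emph{J. Combin. Theory Ser. A} 134 (2015).
\bibitem{prs} J.~Polcyn, C.~Reiher and T.~Schoen. The last Schoen theorem. arXiv:2612.02101.
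\bibitem{niveau} I.~Z.~Ruzsa. Arithmetic progressions in sumsets. \emph{Acta Arith.} 60 (1991).
\bibitem{ruzsa} I.~Z.~Ruzsa. An analog of Freiman's theorem in groups. \emph{Ast\'erisque} 258 (1999).
\bibitem{tv} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.
\end{thebibliography}
}

\end{document}
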